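\documentclass[12pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Hb{\mathbb{H}}
\def\PSL{\mathrm{PSL}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\PP{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Cc{\mathbf{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Equidistribution of partial coverings via chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

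\begin{abstract}
We give a short and elementary proof of a theorem of Nordentoft and Tan: on a hyperbolic surface of finite volume, the partial coverings obtained by painting to the left of closed geodesics equidistribute as soon as the geodesics do so in the unit tangent bundle. The proof rests on one explicit test function, which is bounded and changes sign when the direction is reversed. Cusps need no separate treatment. We also recover the effective form of the theorem for compact surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Many families of closed geodesics on hyperbolic surfaces are known to equidistribute, by dynamical \cite{Bowen}, \cite{ELMV}, spectral \cite{Zelditch}, \cite{JPZ} and arithmetic \cite{Duke} methods. A two-dimensional counterpart was found by Duke--Imamo\={g}lu--T\'{o}th \cite{DIT}. They realized the closed geodesic of a narrow ideal class of a real quadratic field as the boundary of a hyperbolic orbifold, and showed that these orbifolds, averaged over a genus, spread out uniformly over the modular surface. Humphries--Nordentoft \cite{HN} extended this to prime level. Nordentoft--Tan \cite{NT} then defined such \emph{partial coverings} for every cofinite Fuchsian group and proved that their equidistribution follows from that of the geodesics. Their proof, the only one we know of, starts from Stokes' theorem. It constructs automorphic primitives by spectral theory in the compact case and by Poincar\'{e} series otherwise, handles the boundary terms by homology and Hodge theory, and excludes escape of mass by a further geometric argument.

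In this paper we prove the theorem of Nordentoft--Tan without any of these steps. The geometric input is that the area of a hyperbolic triangle is at most the length of any one of its sides. No result of \cite{NT} is used.

\subsection{Statement of results}
Let $\Gamma\leq G:=\PSL_2(\R)$ be discrete and cofinite, let $\FF\subset\Hb$ be a fundamental polygon, and put $Y_\Gamma:=\Gamma\backslash\Hb$. We write $d\mu=y^{-2}dx\,dy$ and $\vol(\Gamma):=\mu(\FF)$. Drawn inside $\FF$, a finite collection $\Cc$ of oriented closed geodesics appears as finitely many oriented chords. For each chord, give one coat of paint to the part of $\FF$ on its left. The number of coats is a function
$$\PP(\Cc,\FF):Y_\Gamma\rightarrow\Z_{\geq0},$$
defined almost everywhere. This is the \emph{partial covering} of \cite{NT}; see Section \ref{sec:PC}. We put
$$\int_{\PP(\Cc,\FF)}\phi:=\int_{Y_\Gamma}\phi\cdot\PP(\Cc,\FF)\,d\mu,\qquad \vol(\PP(\Cc,\FF)):=\int_{\PP(\Cc,\FF)}1,$$
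and write $|\Cc|$ for the total length of $\Cc$.

\begin{thm}[Cf.\ {\cite[Thm.\ 1.1]{NT}}]\label{thm:intro}
Suppose that the collections $\Cc_1,\Cc_2,\ldots$ equidistribute in the unit tangent bundle $\Gamma\backslash G$ (Definition \ref{def:equid}). Then for every bounded measurable $\phi:Y_\Gamma\rightarrow\C$ we have
\begin{equation}\label{eq:evenly}
\frac{\int_{\PP(\Cc_n,\FF)}\phi}{\vol(\PP(\Cc_n,\FF))}\rightarrow\frac{\int_{Y_\Gamma}\phi\,d\mu}{\vol(\Gamma)},\quad\text{as }n\rightarrow\infty.
\end{equation}
\end{thm}

\begin{remark}
In \cite{NT} the convergence \eqref{eq:evenly} is proved for continuous and bounded $\phi$, and the partial coverings are then said to \emph{cover $Y_\Gamma$ evenly}. Continuity of $\phi$ plays no role in our argument, so $\phi$ may be the indicator function of any Borel set.
\end{remark}

\begin{remark}
For co-compact $\Gamma$, it is also shown in \cite[Thm.\ 6.1]{NT} that a rate of equidistribution passes without loss from the geodesics to the partial coverings. We prove this as part of Theorem \ref{thm:main}.
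\end{remark}

\subsubsection{Applications}
The applications in \cite[Sec.\ 7]{NT} combine the theorem with known equidistribution results for closed geodesics, and we do not repeat them. Our method also gives the following explicit form of the volume bound \cite[Prop.\ 5.5]{NT}. It is not needed for the main theorem.

\begin{cor}\label{cor:vol}
Let $|\partial\FF|\in(0,\infty]$ be the perimeter of $\FF$. Under the hypothesis of Theorem \ref{thm:intro},
$$\liminf_{n\rightarrow\infty}\frac{\vol(\PP(\Cc_n,\FF))}{|\Cc_n|}\geq\frac{|\partial\FF|}{2\pi}.$$
In particular, the ratio tends to infinity if $Y_\Gamma$ has a cusp.
\end{cor}

\subsection{Idea of proof}
As in \cite{DIT} and \cite{NT}, we show that the volume of $\PP(\Cc_n,\FF)$ is $\gg|\Cc_n|$, while a function $\phi$ of mean zero has integral $o(|\Cc_n|)$ over it. A unit vector $g$ based in $\FF$ lies on a unique oriented chord, and we put
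$$\Psi_\phi(g):=\frac{\text{integral of $\phi$ over the part of $\FF$ left of the chord}}{\text{length of the chord}}.$$
The integral of $\phi$ over the partial covering is then exactly the integral of $\Psi_\phi$ along the geodesics. If $\phi$ has mean zero, its integrals over the two sides of a chord differ by a sign. This has two consequences. First, $\Psi_\phi$ changes sign when $g$ is reversed, so its Haar integral vanishes. Second, $|\Psi_\phi|$ can be computed from either side. A short chord has a triangle on one side, so $\Psi_\phi$ is bounded. Equidistribution applied to $\Psi_\phi$ now gives the estimate $o(|\Cc_n|)$, and applied to $\min(\Psi_1,1)$ it gives the volume bound. For the effective statement we replace $\Psi_\phi$ by a smoother function with the same integrals along closed geodesics.

The ingredients have the following origins. Dividing by the chord length is the classical passage between a flow and a cross-section \cite{Ambrose}, familiar in integral geometry from Santal\'{o}'s formula \cite{Santalo}. Summing over all lifts of a closed geodesic is the point of view of geodesic currents \cite{Bonahon}. That opposite orientations give complementary partial coverings was noted in \cite{DIT} and \cite[Lem.\ 4.2]{NT}, where it singles out the trivial cases of the theorem; here we apply this symmetry to the limit measure. The idea of deriving the volume bound from equidistribution is that of \cite[Prop.\ 5.5]{NT}. Finally, Lemma \ref{lem:chord} is an elementary instance of the relative isoperimetric inequality, and a related comparison of length and area in a cusp appears in \cite[Lem.\ 5.6]{NT}.

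\section{Background on closed geodesics}
\subsection{The unit tangent bundle}
Put $a_t:=\begin{psmallmatrix}e^{t/2}&0\\0&e^{-t/2}\end{psmallmatrix}$. By a \emph{line} we mean a complete oriented geodesic in $\Hb$. We identify $g\in G$ with the initial vector of the line $\Sc_g:t\mapsto ga_ti$. The open half-plane to the left of a line $\Sc$ is denoted by $\BB(\Sc)$, so that
$$\BB(\Sc_g)=g\{z\in\Hb:\Re z<0\}.$$
For a function $\psi$ on $G$ we write $\int_{\Sc_g}\psi:=\int_\R\psi(ga_t)\,dt$. Functions on $Y_\Gamma$ and $\Gamma\backslash G$ are regarded as $\Gamma$-invariant functions on $\Hb$ and $G$, and their smoothness is understood in this sense.

The vector opposite to $g$ is $\bar g:=g\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$. We call $\Psi$ \emph{odd} if $\Psi(\bar g)=-\Psi(g)$ for all $g$. The Haar probability measure $\nu$ on $\Gamma\backslash G$ is invariant under right translation. Hence
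\begin{equation}\label{eq:odd}
\nu(\Psi)=0\quad\text{for every bounded measurable odd }\Psi:\Gamma\backslash G\rightarrow\C.
\end{equation}

\subsection{Closed geodesics and their lifts}
An oriented closed geodesic $\CC$ of length $|\CC|$ is a path $t\mapsto\Gamma ga_t$, $0\leq t\leq|\CC|$, where $ga_{|\CC|}=\gamma_\CC g$ for some $\gamma_\CC\in\Gamma$. We denote by $\mu_\CC$ the measure $dt$ along this path. The \emph{lifts} of $\CC$ are the lines $\gamma\Sc_g$, indexed by $\gamma\in\Gamma/\langle\gamma_\CC\rangle$.

For a finite collection $\Cc$, put $\mu_\Cc:=\sum_{\CC\in\Cc}\mu_\CC$ and let $\LL(\Cc)$ be the family of all lifts of its members, with multiplicity. This family is permuted by $\Gamma$. Since $\Gamma$ is discrete, only finitely many of its members meet a given compact set. Cutting each lift into periods gives the unfolding formula
\begin{equation}\label{eq:unfold}
\sum_{\Sc\in\LL(\Cc)}\int_\Sc\psi=\mu_\Cc(\Psi),\quad\text{where }\Psi(g):=\sum_{\gamma\in\Gamma}\psi(\gamma g),
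\end{equation}
for every Borel function $\psi$ on $G$ with $\sum_\Sc\int_\Sc|\psi|<\infty$.

\begin{defi}\label{def:equid}
Given non-empty finite collections $\Cc_1,\Cc_2,\ldots$, put $\nu_n:=\mu_{\Cc_n}/|\Cc_n|$. The collections \emph{equidistribute in the unit tangent bundle} if $\nu_n(\Psi)\rightarrow\nu(\Psi)$ for all bounded continuous $\Psi:\Gamma\backslash G\rightarrow\C$.
\end{defi}

We need one standard property of weak convergence, cf.\ \cite[Sec.\ 2]{Billingsley}.

\begin{lemma}\label{lem:weak}
Suppose that $\Cc_1,\Cc_2,\ldots$ equidistribute. Then $\nu_n(\Psi)\rightarrow\nu(\Psi)$ for every bounded Borel function $\Psi$ which is continuous on an open set $U$ with $\nu(U)=1$.
\end{lemma}
\begin{proof}
Given $\eps>0$, choose $\chi\in C_c(U)$ with $0\leq\chi\leq1$ and $\nu(1-\chi)<\eps$. The hypothesis applies to both $\chi\Psi$ and $1-\chi$. Hence $\limsup_n|\nu_n(\Psi)-\nu(\Psi)|\leq2\eps\sup|\Psi|$.
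\end{proof}

\section{Geometry of fundamental polygons}
A \emph{fundamental polygon} for $\Gamma$ is an open convex polygon $\FF\subset\Hb$ with finitely many edges whose translates tessellate $\Hb$. That is, the tiles $\gamma\FF$ are pairwise disjoint and their closures form a locally finite cover; see \cite[Ch.\ 9]{Beardon}. As $\FF$ has finite area, it appears in the Klein model as a convex Euclidean polygon with vertices in the closed unit disc. Ideal vertices count as vertices in what follows.

A line $\Sc$ meeting $\FF$ cuts it into two pieces. We call $\Sc\cap\FF$ a \emph{chord} and denote its length by $\ell(\Sc)\in(0,\infty]$.

\begin{lemma}\label{lem:chord}
There is a constant $K=K(\FF)$ such that, for every line $\Sc$ meeting $\FF$, one of the two pieces of $\FF\setminus\Sc$ has area at most $K\ell(\Sc)$.
\end{lemma}
\begin{proof}
Two edges without a common vertex are at positive Euclidean distance in the Klein model, and hence at positive hyperbolic distance. Let $\delta>0$ be a lower bound for these finitely many distances. If $\ell(\Sc)\geq\delta$, then both pieces have area at most $\vol(\Gamma)\ell(\Sc)/\delta$.

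If $\ell(\Sc)<\delta$, the chord joins two edges with a common vertex. One piece is therefore a triangle whose base $b$ is the chord. If its apex is not ideal, push it to the ideal boundary along the ray from the midpoint of $b$ through the apex. This only enlarges the triangle. After an isometry the apex is the point $\infty$ of the upper half-plane, and the triangle is the region vertically above $b$. Its area is
$$\int_b\frac{|dx|}{y}\leq\int_b\frac{|dz|}{y}=\ell(\Sc).$$
So we may take $K=\max(1,\vol(\Gamma)/\delta)$.
\end{proof}

\section{Partial coverings and their volumes}\label{sec:PC}
\subsection{Partial coverings as geodesic periods}
We recall the construction of \cite[Def.\ 4.1]{NT}. Let $\Sc$ be a lift of $\CC$, and let $\gamma_1\FF,\ldots,\gamma_m\FF$ be the tiles that it meets, where tiles differing by a whole number of periods are listed only once. (If $\Sc$ runs along the edges of the tessellation, then $m=0$.) Then $\PP(\CC,\FF)$ is the multiplicity function of the projection to $Y_\Gamma$ of the polygons $\BB(\Sc)\cap\gamma_j\FF$, and $\PP(\Cc,\FF):=\sum_{\CC\in\Cc}\PP(\CC,\FF)$.

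The lines $\gamma_j^{-1}\Sc$ are exactly the lifts of $\CC$ that meet $\FF$. Moving each polygon back into $\FF$, we obtain for bounded measurable $\phi:Y_\Gamma\rightarrow\C$ that
\begin{equation}\label{eq:sum}
\int_{\PP(\Cc,\FF)}\phi=\sum_{\substack{\Sc\in\LL(\Cc)\\ \Sc\cap\FF\neq\emptyset}}\ \int_{\FF\cap\BB(\Sc)}\phi\,d\mu.
\end{equation}
The sum is finite because the tessellation is locally finite. Each chord in it has finite length, because no two distinct points of $\FF$ are $\Gamma$-equivalent.

The set $U:=\{g\in G:gi\in\FF\}$ of vectors based in $\FF$ projects injectively onto an open subset of $\Gamma\backslash G$ of full measure, with which we identify it. Define $\Psi_\phi:\Gamma\backslash G\rightarrow\C$ to be zero outside $U$, and
\begin{equation}\label{eq:Psi}
\Psi_\phi(g):=\frac{1}{\ell(\Sc_g)}\int_{\FF\cap\BB(\Sc_g)}\phi\,d\mu,\quad g\in U,
\end{equation}
where $1/\infty=0$.

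\begin{lemma}\label{lem:period}
For bounded measurable $\phi$, the function $\Psi_\phi$ is continuous on $U$, and every finite collection $\Cc$ satisfies
$$\int_{\PP(\Cc,\FF)}\phi=\mu_\Cc(\Psi_\phi).$$
\end{lemma}
\begin{proof}
The integral in \eqref{eq:Psi} is continuous in $g$ by dominated convergence. By convexity, the two endpoints of the chord in the Klein model depend continuously on $g\in U$. So do their hyperbolic distances from the base point of $g$, as elements of $(0,\infty]$. Hence $1/\ell(\Sc_g)$ is continuous.

The function \eqref{eq:Psi} is constant along each chord, so its integral along a chord $\Sc\cap\FF$ of finite length is $\int_{\FF\cap\BB(\Sc)}\phi\,d\mu$. Extend it by zero from $U$ to $G$, and compare \eqref{eq:unfold} with \eqref{eq:sum}.
\end{proof}

\subsection{Lower bound for the volume}
\begin{prop}\label{prop:vol}
If $\Cc_1,\Cc_2,\ldots$ equidistribute, then $\liminf_n\vol(\PP(\Cc_n,\FF))/|\Cc_n|>0$.
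\end{prop}
\begin{proof}
Fix $M>0$. Lemma \ref{lem:period} with $\phi=1$ and Lemma \ref{lem:weak} give
\begin{equation}\label{eq:trunc}
\frac{\vol(\PP(\Cc_n,\FF))}{|\Cc_n|}=\nu_n(\Psi_1)\geq\nu_n(\min(\Psi_1,M))\rightarrow\nu(\min(\Psi_1,M)).
\end{equation}
Only finitely many chords through a given point end at an ideal vertex. Thus $\Psi_1>0$ almost everywhere, and the limit is positive.
\end{proof}

\section{Equidistribution}
We now prove Theorem \ref{thm:intro} together with its effective form.

\begin{thm}\label{thm:main}
Let $\Gamma\leq G$ be discrete and cofinite with fundamental polygon $\FF$, and suppose that $\Cc_1,\Cc_2,\ldots$ equidistribute in the unit tangent bundle.
\begin{enumerate}
\item The convergence \eqref{eq:evenly} holds for every bounded measurable $\phi:Y_\Gamma\rightarrow\C$.
\item Let $\Gamma$ be co-compact and $k\in\{0,1,2,\ldots,\infty\}$. Suppose that
$$\nu_n(\Psi)=\nu(\Psi)+O_\Psi(E(n))\quad\text{for all }\Psi\in C^k(\Gamma\backslash G).$$
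Then for every $\phi\in C^k(Y_\Gamma)$ the convergence \eqref{eq:evenly} holds with error term $O_{\phi,\FF}(E(n))$.
\end{enumerate}
\end{thm}

The cases $k=0$ and $k=\infty$ of (2) give the effective statement of \cite[Thm.\ 6.1]{NT} for continuous and for smooth test functions, respectively.

\subsection{Proof of main result}
Adding a constant to $\phi$ changes both sides of \eqref{eq:evenly} by that constant. In both parts we may therefore assume that
\begin{equation}\label{eq:meanzero}
\int_\FF\phi\,d\mu=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By \eqref{eq:meanzero}, the integrals of $\phi$ over the two sides of a chord are negatives of each other. Hence $\Psi_\phi$ is odd. Computing $|\Psi_\phi|$ from the side provided by Lemma \ref{lem:chord}, we also get $|\Psi_\phi|\leq K\sup|\phi|$. By Lemma \ref{lem:period}, Lemma \ref{lem:weak} and \eqref{eq:odd},
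$$\frac{1}{|\Cc_n|}\int_{\PP(\Cc_n,\FF)}\phi=\nu_n(\Psi_\phi)\rightarrow\nu(\Psi_\phi)=0.$$
Together with Proposition \ref{prop:vol}, this is \eqref{eq:evenly}.
\end{proof}

\subsection{The effective version}
The function $\Psi_\phi$ may jump across $\partial\FF$. To keep the error term, we replace the two sharp cut-offs in \eqref{eq:Psi} by smooth ones.

\begin{lemma}\label{lem:smooth}
Let $\Gamma$ be co-compact and let $\phi\in C^k(Y_\Gamma)$ satisfy \eqref{eq:meanzero}. Then there is an odd $\Psi\in C^k(\Gamma\backslash G)$ such that $\int_{\PP(\Cc,\FF)}\phi=\mu_\Cc(\Psi)$ for every finite collection $\Cc$.
\end{lemma}
\begin{proof}
For a bounded measurable $u:\Hb\rightarrow\C$ with compact support and integral zero, put
$$I_\Cc(u):=\sum_{\Sc\in\LL(\Cc)}\int_{\BB(\Sc)}u\,d\mu.$$
If $u$ vanishes outside a convex set, then a line missing that set contributes zero. Hence the sum is finite. Since $\FF$ is now bounded, the same remark and \eqref{eq:sum} give $I_\Cc(\mathbf{1}_\FF\phi)=\int_{\PP(\Cc,\FF)}\phi$. Moreover, $I_\Cc$ is linear, and $I_\Cc(u\circ\gamma)=I_\Cc(u)$ for $\gamma\in\Gamma$ because $\Gamma$ permutes $\LL(\Cc)$.

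We first replace $\mathbf{1}_\FF\phi$ by a function of class $C^k$. Choose $\rho\in C_c^\infty(\Hb)$ with $\sum_{\gamma\in\Gamma}\rho\circ\gamma=1$, for instance by dividing a non-negative bump function that is positive on $\overline{\FF}$ by the sum of its translates. Then $\int_\Hb\rho\,d\mu=\vol(\Gamma)$. Put
$$c_\gamma:=\frac{1}{\vol(\Gamma)}\int_\FF\phi\cdot(\rho\circ\gamma)\,d\mu,\qquad u_\gamma:=\mathbf{1}_\FF\phi\cdot(\rho\circ\gamma)-c_\gamma\rho.$$
Each $u_\gamma$ has integral zero, and $c_\gamma$ and $u_\gamma$ vanish for all but finitely many $\gamma$. By \eqref{eq:meanzero} we have $\sum_\gamma c_\gamma=0$. Therefore, almost everywhere,
$$\sum_\gamma u_\gamma=\mathbf{1}_\FF\phi,\qquad \sum_\gamma u_\gamma\circ\gamma^{-1}=\phi\rho-\sum_\gamma c_\gamma\,\rho\circ\gamma^{-1}=:f.$$
So $f\in C_c^k(\Hb)$ has integral zero, and $I_\Cc(f)=I_\Cc(\mathbf{1}_\FF\phi)$ for every $\Cc$.

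Next we smooth the chord length. Let $D\subset\Hb$ be a closed disc containing the support of $f$, and let $w\in C_c^\infty(\Hb)$ be non-negative and positive on $D$. By differentiation under the integral sign, the functions
$$h(g):=\int_{\BB(\Sc_g)}f\,d\mu=\int_{\Re z<0}f(gz)\,d\mu(z),\qquad W(g):=\int_\R w(ga_ti)\,dt$$
are of class $C^k$ on $G$. Both depend only on $\Sc_g$, and they satisfy $h(\bar g)=-h(g)$ and $W(\bar g)=W(g)$. Put
$$\psi(g):=\frac{w(gi)h(g)}{W(g)}\quad\text{if }W(g)>0,\qquad\psi(g):=0\quad\text{otherwise}.$$
The open sets $\{g:W(g)>0\}$ and $\{g:\Sc_g\cap D=\emptyset\}$ cover $G$, and $h$ and $\psi$ vanish on the second. Hence $\psi\in C_c^k(G)$, and $\int_{\Sc_g}\psi=h(g)$ for all $g$. As $\psi$ is odd, the locally finite sum $\Psi(g):=\sum_\gamma\psi(\gamma g)$ is odd and of class $C^k$. Finally, \eqref{eq:unfold} gives $\mu_\Cc(\Psi)=I_\Cc(f)=\int_{\PP(\Cc,\FF)}\phi$.
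\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\Psi$ be as in Lemma \ref{lem:smooth}. It does not depend on $n$, and $\nu(\Psi)=0$ by \eqref{eq:odd}. Thus
$$\frac{1}{|\Cc_n|}\int_{\PP(\Cc_n,\FF)}\phi=\nu_n(\Psi)=O_{\phi,\FF}(E(n)),$$
and we conclude by Proposition \ref{prop:vol}.
\end{proof}

\section{An application to volumes}
On $U$ we have $d\nu=d\mu\,d\theta/(2\pi\vol(\Gamma))$, where $\theta\in[0,2\pi)$ is the direction of the vector. Almost every $g\in U$ is described by the point $s\in\partial\FF$ at which its chord enters, the angle $\alpha\in(0,\pi)$ of entry, and the distance $t\in(0,\ell(\Sc_g))$ travelled since. Santal\'{o}'s formula \cite{Santalo} states that $d\mu\,d\theta=\sin\alpha\,ds\,d\alpha\,dt$, where $ds$ is arc length.

\begin{proof}[Proof of Corollary \ref{cor:vol}]
Letting $M\rightarrow\infty$ in \eqref{eq:trunc} shows that the lower limit is at least $\nu(\Psi_1)$. Since $\Psi_1(g)+\Psi_1(\bar g)=\vol(\Gamma)/\ell(\Sc_g)$ on $U$, we find
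\[
\nu(\Psi_1)=\frac{1}{4\pi}\int_U\frac{d\mu\,d\theta}{\ell(\Sc_g)}=\frac{1}{4\pi}\int_{\partial\FF}\int_0^\pi\sin\alpha\,d\alpha\,ds=\frac{|\partial\FF|}{2\pi}.
\]
If $Y_\Gamma$ has a cusp, then $\FF$ has an ideal vertex and $|\partial\FF|=\infty$.
\end{proof}

\end{document}
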